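\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bk{\Bbbk}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\epsilon}{\varepsilon}

\title{Exact sequences from weak Hopf algebras without purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k:A\to B$ be an inclusion of connected weak Hopf algebras over an arbitrary field, with cokernel $H$ and with $B$ finitely generated over $A$. We give necessary and sufficient conditions for $\Rep(H)\to\Rep(B)\to\Rep(A)$ to be an exact sequence of tensor categories. This strengthens the main theorem of Kolt (2026) and corrects it in infinite dimension. We prove that restriction is always dominant onto its image, so that the sequence ending in this image is exact if and only if $B\otimes_A A_t$ is a trivial $A$-module. We also prove that purity of $k$, which Kolt assumes, is automatic whenever $A$ satisfies the strong rank condition. This covers all noetherian algebras, all PI algebras and all algebras of finite Gelfand--Kirillov dimension. We close with examples which delimit the hypotheses, and show that the construction yields every exact sequence of fusion categories over an algebraically closed field.
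\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Brugui\`eres and Natale \cite{BN} defined exact sequences of tensor categories and obtained examples from strictly exact sequences of Hopf algebras. Kolt \cite{K} recently extended their construction to weak Hopf algebras. An inclusion $k:A\to B$ of connected weak Hopf algebras has a cokernel $\pi:B\to H$, where $H$ is a Hopf algebra, and there are tensor functors
\begin{equation}\label{seq}
\Rep(H)\xrightarrow{\ \pi^*\ }\Rep(B)\xrightarrow{\ k^*\ }\Rep(A).
\end{equation}
The main result of that article, \cite[Thm.~4.14]{K}, asserts that \eqref{seq} is exact under three hypotheses: $B$ is finitely generated over $A$, $k$ is Inv-normal, and $k$ is pure. Our goal is to keep only the first hypothesis and to decide exactly when \eqref{seq} is exact. The answer is Theorem \ref{main}.

Inv-normality has to be replaced. It can hold vacuously when $A$ is infinite-dimensional, and then \cite[Thm.~4.14]{K} fails as stated, even for group algebras (Subsection \ref{ex-group}). The correct condition is that the induced module $B\otimes_A A_t$ be trivial over $A$. We call this \emph{Ind-normality}. It is equivalent to the sufficient condition of \cite[Thm.~4.1]{K}, and it agrees with Inv-normality in finite dimension.

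Most of our work concerns purity, which is used in \cite{K} to make $k^*$ dominant. We prove three results about it.
\begin{itemize}
\item If $B$ is finitely generated over $A$, then every subquotient of a restricted finite-dimensional $B$-module is a \emph{submodule} of such a module. Hence, with $\Rep(A)$ replaced by the image of $k^*$, the sequence \eqref{seq} is exact if and only if $k$ is Ind-normal. This also gives an algebraic characterization of dominance, which was left open in \cite[\S4.3]{K}.
\item If moreover $A$ satisfies the strong rank condition, then $k$ is always pure. So, for example, for every noetherian or PI algebra $A$, the sequence \eqref{seq} itself is exact if and only if $k$ is Ind-normal.
\item If $A$ has a nonzero module which is both flat and injective, then $k$ is pure for every $B$. In this case \eqref{seq} is exact as soon as $k$ is Ind-normal and $H$ is finite-dimensional.
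\end{itemize}

In finite dimension and over an algebraically closed field, the redundancy of purity follows from the theorem of Etingof and Ostrik that surjective tensor functors between finite tensor categories preserve projective objects \cite[Thm.~2.5]{EO}. The infinite-dimensional results closest to ours concern ordinary Hopf algebras, and they give faithful flatness under stronger assumptions on the rings. Skryabin treats the case where $A$ and $B$ are noetherian and $B$ is residually finite-dimensional \cite{Sk21}, and the case where $A$ is semiprime noetherian of finite global dimension \cite[Thm.~0.2]{Sk25}. Huang, Tang, Wang and Zhang treat noetherian PI Hopf algebras $B$ \cite[Cor.~3.3]{HTWZ}. We need neither residual finiteness nor homological assumptions, and to our knowledge the three results above are new already for Hopf algebras. In the third, purity cannot be improved to flatness, by \cite[Thm.~0.1]{Sk25}.

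The idea of maximizing a ratio of ranks and spreading the maximum by tensor products is due to Skryabin \cite{Sk07}. In our setting the maximum need not be attained, and we compensate by tensoring an almost extremal module with its dual. Our use of the strong rank condition is related in spirit to Sciandra's use of finite uniform dimension \cite{Sc}.

One question remains open. We do not know whether the image of $k^*$ can be smaller than $\Rep(A)$ when $B$ is finitely generated over $A$. In any such example, $A$ must fail the strong rank condition.

Section \ref{sec:prelim} collects background. Section \ref{sec:induction} proves dominance onto the image, and Section \ref{sec:purity} proves the two purity theorems. In Section \ref{sec:exact} we treat normality and the kernel of $k^*$, and we deduce the main theorem. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

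\subsection{Exact sequences of tensor categories}
Let $\bk$ be any field. Tensor categories and tensor functors are understood as in \cite{BN,K}. An object is \emph{trivial} if it is a direct sum of copies of the unit object. For a tensor functor $F:\cD\to\cE$, let $\Ker F$ be the full subcategory of objects $X$ with $F(X)$ trivial. Let $\Img F$ be the full subcategory of $\cE$ formed by the subquotients of the objects $F(X)$. It is again a tensor category.

The functor $F$ is \emph{dominant} if every object of $\cE$ embeds in some $F(X)$. It is \emph{normal} if the largest trivial subobject of each $F(X)$ is the image under $F$ of a subobject of $X$. A sequence $\cC\to\cD\xrightarrow{F}\cE$ is \emph{exact} if $F$ is normal and dominant and the first functor is an equivalence onto $\Ker F$.

\subsection{Weak Hopf algebras and their modules}
We refer to \cite{BNS} and \cite[\S36]{BW} for weak Hopf algebras. All antipodes are assumed bijective, so that the category $\Rep(A)$ of finite-dimensional left modules is rigid. This is automatic in finite dimension \cite{BNS} and for noetherian Hopf algebras \cite{Sc}. Modules are left modules unless we say otherwise.

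Write $\epsilon_t(a)=a^{(1)}S(a^{(2)})$ and $\epsilon_s(a)=S(a^{(1)})a^{(2)}$. Their images $A_t$ and $A_s$ are commuting separable subalgebras which are exchanged by $S$. We put $R=A_t$ and $A_t^+=\ker\epsilon_t$. We use the standard identities
\begin{align}
a^{(1)}\otimes\epsilon_t(a^{(2)})&=1^{(1)}a\otimes 1^{(2)},\label{id1}\\
\epsilon_s(a^{(1)})\otimes a^{(2)}&=1^{(1)}\otimes a1^{(2)},\label{id2}\\
\epsilon_t(a^{(1)})\otimes a^{(2)}&=S(1^{(1)})\otimes 1^{(2)}a,\label{id3}
\end{align}
and, for $x,y\in R$ and $z\in A_s$,
\begin{equation}\label{id4}
x=S(1^{(1)})\epsilon(1^{(2)}x),\qquad \epsilon(S(x)y)=\epsilon(xy),\qquad \epsilon_t(z)=S(z).
\end{equation}

An $A$-module is an $R$-bimodule via $x\cdot m\cdot y=xS^{-1}(y)m$. The tensor product of $A$-modules is $M\otimes_RN=\Delta(1)(M\otimes N)$, and we write $m\otimes_Rn=\Delta(1)(m\otimes n)$. This product is exact in each variable, and the forgetful functor to $R$-bimodules is monoidal. The unit object is $R\cong A/A_t^+$, with $a\cdot x=\epsilon_t(ax)$. We call $A$ \emph{connected} if $R$ is a simple module with $\End_A(R)=\bk$. The largest trivial submodule of $M$ is then $A\cdot\Inv_A(M)$, where $\Inv_A(M)=\{m\in M\mid A_t^+m=0\}$.

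\emph{From now on, $k:A\to B$ is an inclusion of weak Hopf algebras and $A$ is connected.} Then $B_t=R$ and $B_s=A_s$, and $B$ is connected as well. Applying $S$ shows that $B$ is finitely generated as a left $A$-module if and only if it is so as a right $A$-module.

\begin{lemma}\label{full}
We have $AxA=A$ for every nonzero $x$ in $A_t$ or $A_s$. If $M$ and $N$ are nonzero $A$-modules, then $M\otimes_RN\neq0$.
\end{lemma}
\begin{proof}
Let $0\neq x\in R$. Since $R$ is simple, there is $a\in A$ with $1=\epsilon_t(ax)=a^{(1)}xS(a^{(2)})$. Applying $S$ gives the case of $A_s$. For the second claim, choose a primitive central idempotent $e$ of $R$ with $M\cdot e\neq0$. The first claim gives $eN\neq0$. Since $eR$ is a finite-dimensional simple algebra, $(M\cdot e)\otimes_{eR}eN\neq0$.
\end{proof}

\subsection{The cokernel}
We use the following from \cite[Lem.~3.2, Thms.~3.3 and 3.4]{K}. The \emph{cokernel} of $k$ is the unital algebra $H$ with a linear map $\pi:B\to H$ which is universal for the relations
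\begin{equation}\label{coker}
\pi(bc)=\pi(bS(1^{(1)}))\pi(1^{(2)}c)=\pi(b1^{(1)})\pi(S(1^{(2)})c),\qquad \pi(a)=\epsilon(a)1_H,
\end{equation}
where $b,c\in B$ and $a\in A$. It is a Hopf algebra, generated as an algebra by $\pi(B)$. For an $H$-module $M$, the space $\pi^*(M)=R\otimes M$ is a $B$-module via
\begin{equation}\label{pistar}
b\cdot(x\otimes m)=S(1^{(1)})\otimes\pi(1^{(2)}bx)m,
\end{equation}
and $\pi^*:\Rep(H)\to\Rep(B)$ is a tensor functor.

\subsection{Hopf modules}\label{hopfmod}
The following standard facts are needed only in Subsection \ref{sub:src}. Right $B$-comodules are $A_s$-bimodules. They form a monoidal category with the exact product $\boxtimes=\otimes_{A_s}$, and finite-dimensional comodules have duals \cite{BCJ}. In this category $A\subseteq B$ are algebras, on which $A_s$ acts by multiplication \cite{WWW}. Let $\cH_A$ and $\cH_B$ be their categories of right modules, that is, the categories of relative Hopf modules.

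Let $W$ be a finite-dimensional comodule and $M\in\cH_A$. Then $W\boxtimes M\in\cH_A$, with $A$ acting on $M$. Since $A_s$ is separable, $W\boxtimes M$ is an $A$-module direct summand of $M^{\dim W}$. For the appropriate dual $W^\vee$, we have
\[
\Hom_{\cH_A}(W\boxtimes M,M')\cong\Hom_{\cH_A}(M,W^\vee\boxtimes M').
\]

The fundamental theorem of weak Hopf modules (\cite[Thm.~3.9]{BNS}, \cite[\S36]{BW}) says that taking coinvariants is an equivalence from $\cH_B$ to right $R$-modules, which sends $B$ to $R$. So $\cH_B$ is semisimple, and its simple objects are summands of $B$. Now write $1=\sum e_\alpha$ with primitive orthogonal idempotents $e_\alpha\in R$. The same theorem for $A$ shows that $A=\bigoplus e_\alpha A$ is a decomposition into simple objects of $\cH_A$, with endomorphism algebras $e_\alpha Re_\alpha$.

\section{Induction and its kernel}\label{sec:induction}

\subsection{The kernel of induction}
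For an $A$-module $N$, put
\[
LN=B\otimes_AN,\qquad \kappa(N)=\ker(N\to LN).
\]
We call $k$ \emph{pure} if $\kappa(N)=0$ for all $N$. We also put $Q=LR=B/BA_t^+$.

\begin{lemma}\label{kappa}
Let $N$ and $Z$ be $A$-modules. Let $Z'\subseteq Z$ be the image of an $A$-linear map $Y\to Z$, where $Y$ is a $B$-module. Then $\kappa(N)\otimes_RZ'\subseteq\kappa(N\otimes_RZ)$.
\end{lemma}
\begin{proof}
Let $g$ be the $A$-linear composite $N\otimes_RY\to N\otimes_RZ\to L(N\otimes_RZ)$. For $a\in A$, $n\in N$ and $y\in Y$, Equation \eqref{id1} gives
\[
a^{(1)}g(n\otimes_RS(a^{(2)})y)=g(a^{(1)}n\otimes_Ra^{(2)}S(a^{(3)})y)=g(an\otimes_Ry).
\]
Hence, for each $y$, the rule $b\otimes n\mapsto b^{(1)}g(n\otimes_RS(b^{(2)})y)$ defines a linear map on $B\otimes_AN$, and this map sends $1\otimes n$ to $g(n\otimes_Ry)$. So $g(n\otimes_Ry)=0$ whenever $n\in\kappa(N)$.
\end{proof}

\subsection{Dominance onto the image}
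Suppose that $B$ is generated by $n$ elements as a right $A$-module. Then $\dim LM\leq n\dim M$, and $L:\Rep(A)\to\Rep(B)$ is left adjoint to $k^*$. For $X,Y\in\Rep(B)$ and the appropriate dual $X^\vee$,
\[
\Hom_B(L(X\otimes_RM),Y)\cong\Hom_A(M,X^\vee\otimes_RY)\cong\Hom_B(X\otimes_RLM,Y).
\]
Therefore
\begin{equation}\label{proj}
L(X\otimes_RM)\cong X\otimes_RLM.
\end{equation}

\begin{theorem}\label{image}
Suppose that $B$ is finitely generated over $A$. Then $\kappa(N)=0$ for every $N\in\Img k^*$. In particular, $k^*:\Rep(B)\to\Img k^*$ is dominant.
\end{theorem}
\begin{proof}
In this proof we write $MN$ for $M\otimes_RN$, and we omit $k^*$.

\emph{Step 1: a dimension function.} Let $R_1,\dots,R_r$ be the simple factors of $R$, with identity elements $u_1,\dots,u_r$. For $M\in\Rep(A)$, define a matrix $[M]$ by
\[
[M]_{ij}=\frac{\dim(u_i\cdot M\cdot u_j)}{\sqrt{\dim R_i\dim R_j}}.
\]
For a right $R_j$-module $U$ and a left $R_j$-module $U'$, we have $\dim(U\otimes_{R_j}U')=\dim U\dim U'/\dim R_j$ and $\dim\Hom_{R_j}(U',R_j)=\dim U'$. It follows that $[MN]=[M][N]$, and that both duals $M^*$ and ${}^*M$ have matrix $[M]^T$. Moreover, $[R]$ is the identity matrix and $[M]$ is additive on exact sequences.

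Write $i\sim j$ if $[X]_{ij}>0$ for some $X\in\Rep(B)$. By the above, this is an equivalence relation, and $[M]$ is block diagonal for every $M\in\Img k^*$. Fix an equivalence class $\Omega$, and let $\langle M\rangle$ be the $\Omega\times\Omega$ block of $[M]$. Taking $P=X\oplus X^*$ for a large enough $X$, we obtain $P\in\Rep(B)$ such that $\langle P\rangle$ is symmetric with positive entries. By the Perron--Frobenius theorem, $\lambda^{-m}\langle P\rangle^m\to vv^T$ for some $\lambda>0$ and some unit vector $v$ with positive entries. For $M\in\Img k^*$, put
\[
d(M)=v^T\langle M\rangle v.
\]
This function is additive and invariant under duals. Although it need not be multiplicative, it satisfies
\begin{equation}\label{limit}
\lim_{m\to\infty}\lambda^{-m}d(MP^mN)=d(M)d(N).
\end{equation}
The same holds with ${}^*(P^m)$ in place of $P^m$, since $\langle P\rangle$ is symmetric.

Fix $i\in\Omega$. Lemma \ref{full} gives $1\in Au_iA$, so $\dim M$ is at most a constant times $\dim u_iM$. Therefore $d(M)/\dim M$ lies between two positive constants for all nonzero $M\in\Img k^*$.

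\emph{Step 2: the defect.} By Step 1, the number
\[
s=\sup\{d(LM)/d(M)\mid 0\neq M\in\Img k^*\}
\]
is finite. It is positive because $LR$ maps onto $R$. Put $\delta(M)=s\,d(M)-d(LM)\geq0$. Since $L$ is right exact, $\delta(M)\geq\delta(M')+\delta(M/M')$ for $M'\subseteq M$. Hence
\begin{equation}\label{mono}
\delta(M')\leq\delta(M)\quad\text{for every subquotient $M'$ of $M$}.
\end{equation}
Since $L(M/\kappa(M))=LM$, we have $d(LM)\leq s\,d(M/\kappa(M))$. That is,
\begin{equation}\label{small}
s\,d(\kappa(M))\leq\delta(M).
\end{equation}
Finally, \eqref{proj} and \eqref{limit} give, for $X\in\Rep(B)$,
\begin{equation}\label{dlimit}
\lim_{m\to\infty}\lambda^{-m}\delta(XP^mM)=d(X)\delta(M),
\end{equation}
and likewise with ${}^*(P^m)$ in place of $P^m$.

\emph{Step 3: a module which is almost extremal together with its dual.} Let $0<\eta<\min(s,1/2)$, and choose a nonzero $M\in\Img k^*$ with $\delta(M)\leq\eta\,d(M)$. Replacing $M$ by $M/\kappa(M)$ leaves $LM\neq0$ unchanged and does not decrease $d(LM)/d(M)$. So we may assume that $M\subseteq LM$. Then $M^*$ and ${}^*M$ are quotients of the $B$-modules $(LM)^*$ and ${}^*(LM)$, on which $d$ takes the value $d(LM)\leq s\,d(M)$. Consider
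\[
Z_m=M^*P^mM,\qquad {}^*Z_m\cong{}^*M\,{}^*(P^m)\,M.
\]
By \eqref{limit}, \eqref{mono} and \eqref{dlimit}, both $\delta(Z_m)/d(Z_m)$ and $\delta({}^*Z_m)/d(Z_m)$ have upper limit at most
\[
d(LM)\delta(M)/d(M)^2\leq s\eta.
\]
Thus some $Z=Z_m$ is nonzero and satisfies
\[
\delta(Z)\leq2s\eta\,d(Z),\qquad\delta({}^*Z)\leq2s\eta\,d(Z).
\]
Dualize the map ${}^*Z\to L({}^*Z)$. This gives an $A$-linear map from a $B$-module to $Z$, with cokernel $\kappa({}^*Z)^*$. By \eqref{small}, its image $Z'$ satisfies
\[
d(Z')\geq(1-2\eta)d(Z).
\]

\emph{Step 4: conclusion.} Let $N$ be a subquotient of $X\in\Rep(B)$. For every $m$, the submodule $P^mZ'\subseteq P^mZ$ is the image of a $B$-module. Lemma \ref{kappa} therefore gives $\kappa(N)P^mZ'\subseteq\kappa(NP^mZ)$. By \eqref{small} and \eqref{mono},
\[
s\,d(\kappa(N)P^mZ')\leq\delta(NP^mZ)\leq\delta(XP^mZ).
\]
Divide by $\lambda^m$ and let $m\to\infty$. We obtain $s\,d(\kappa(N))d(Z')\leq d(X)\delta(Z)$, and so
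\[
(1-2\eta)\,d(\kappa(N))\leq2\eta\,d(X).
\]
Since $\eta$ is arbitrarily small, $\kappa(N)=0$. Thus $N$ embeds in $LN\in\Rep(B)$.
\end{proof}

\section{Automatic purity}\label{sec:purity}

\subsection{Flat modules}
In this subsection, $B$ need not be finitely generated over $A$.

\begin{proposition}\label{flat}
If $\Hom_A(B,Z)\neq0$ for some flat $A$-module $Z$, then $k$ is pure.
\end{proposition}
\begin{proof}
Let $N$ be an $A$-module. We first recall why $N\otimes_RA$ is projective. Regard $A\otimes N$ as a free $A$-module, and define
\begin{align*}
\Phi&:A\otimes N\to N\otimes_RA,&\Phi(a\otimes n)&=a^{(1)}n\otimes a^{(2)},\\
\sigma&:N\otimes A\to A\otimes N,&\sigma(n\otimes a)&=a^{(2)}\otimes S^{-1}(a^{(1)})n.
\end{align*}
The map $\Phi$ is $A$-linear. By \eqref{id2}, for $c\in A$,
\[
\sigma(c^{(1)}n\otimes c^{(2)}a)=c^{(2)}a^{(2)}\otimes S^{-1}(\epsilon_s(c^{(1)})a^{(1)})n=c\,\sigma(n\otimes a).
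\]
By \eqref{id3},
\[
\Phi\sigma(n\otimes a)=S^{-1}(\epsilon_t(a^{(1)}))n\otimes a^{(2)}=n\otimes_Ra.
\]
So $\sigma$ restricts to an $A$-linear section of $\Phi$.

By Lazard's theorem, $Z$ is a filtered colimit of free modules. Hence $N\otimes_RZ$ is flat. Tensoring it with the inclusion $A\to B$ shows that $\kappa(N\otimes_RZ)=0$. Let $Z'$ be the image of a nonzero $A$-linear map $B\to Z$. Lemma \ref{kappa} gives $\kappa(N)\otimes_RZ'=0$, and Lemma \ref{full} gives $\kappa(N)=0$.
\end{proof}

\begin{theorem}\label{flatinj}
Suppose that some nonzero $A$-module is both flat and injective. Then $k$ is pure. Moreover, $B$ is finitely generated over $A$ if and only if $\dim Q<\infty$.
\end{theorem}
\begin{proof}
Let $Z$ be such a module. A nonzero map $A\to Z$ extends to $B$, so $k$ is pure by Proposition \ref{flat}. Finite generation clearly implies $\dim Q<\infty$.

Conversely, suppose $\dim Q<\infty$. Define $\tau:B\to B\otimes_AB$ by $\tau(b)=b^{(1)}\otimes S(b^{(2)})$. For $a\in A$ we have $\tau(ba)=b^{(1)}\otimes\epsilon_t(a)S(b^{(2)})$. So $\tau$ factors through $Q$, and $\tau(B)$ is finite-dimensional. By \eqref{id2},
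\[
S(b^{(1)})\tau(b^{(2)})=1^{(1)}\otimes S(1^{(2)})S(b)=1\otimes S(b).
\]
Hence $\tau(B)$ generates $B\otimes_AB$ as a left $B$-module. Thus $B\otimes_A(B/B_0)=0$ for some finitely generated left $A$-submodule $B_0\subseteq B$. Purity forces $B_0=B$.
\end{proof}

The hypothesis holds whenever $A$ has a quasi-Frobenius classical quotient ring, since that ring is flat and injective over $A$. In particular, it holds for semiprime Goldie algebras.

\subsection{The strong rank condition}\label{sub:src}
The algebra $A$ satisfies the \emph{strong rank condition} if an embedding $A^q\to A^m$ of right modules, with $q$ and $m$ finite, forces $q\leq m$. The left version is equivalent, because of the antipode.

Noetherian rings satisfy this condition \cite[\S1D]{Lam}. So does every algebra whose finitely generated subalgebras have subexponential growth. Indeed, let $U\ni1$ be a finite-dimensional subspace containing the entries of an injective map $A^{m+1}\to A^m$. Then $(m+1)\dim U^i\leq m\dim U^{i+1}$ for all $i$, which is exponential growth. This covers algebras of finite Gelfand--Kirillov dimension, and hence PI algebras \cite[Ch.~10]{KL}.

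We use the notation of Subsection \ref{hopfmod}, and put $t=\dim R$.

\begin{lemma}\label{socle}
Suppose that $B$ is finitely generated over $A$. There is a finite-dimensional $B$-comodule $W$ with the following property. If $M\in\cH_A$ and $\dim\Hom_{\cH_A}(B,M)\geq q$ for an integer $q$, then $A^q$ embeds in $W\boxtimes M$ in $\cH_A$.
\end{lemma}
\begin{proof}
Lemma \ref{full} gives $Be_\alpha A=B$. By finite generation, there is a finite-dimensional subcomodule $V\subseteq B$ with $Ve_\alpha A=B$ for every $\alpha$. Multiplication is then an epimorphism $V\boxtimes e_\alpha A\to B$ in $\cH_A$, and so
\[
\Hom_{\cH_A}(B,M)\hookrightarrow\Hom_{\cH_A}(V\boxtimes e_\alpha A,M)\cong\Hom_{\cH_A}(e_\alpha A,V^\vee\boxtimes M).
\]
Let $W$ be the direct sum of $t^2$ copies of $V^\vee$. The object $e_\alpha A$ is simple, and its endomorphism algebra has dimension at most $t$. Hence $W\boxtimes M$ contains a direct sum of $tq$ copies of $e_\alpha A$, for every $\alpha$. Since $A$ is a direct sum of at most $t$ of these simple objects, the claim follows.
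\end{proof}

For a right $A$-module $M$, put
\[
\rho(M)=\sup\{q/m\mid A^q\text{ embeds in }M^m\}.
\]
Then $\rho(M^p)=p\,\rho(M)$. A free submodule of a quotient lifts to a free submodule, so
\begin{equation}\label{super}
\rho(M)\geq\rho(M')+\rho(M/M')\quad\text{for }M'\subseteq M.
\end{equation}
The strong rank condition says that $\rho(A)=1$. By \eqref{super}, it makes $\rho$ finite on finitely generated modules.

\begin{lemma}\label{lower}
There is $c>0$ such that $\rho(U\boxtimes A)\geq c\dim U$ for every finite-dimensional $B$-comodule $U$.
\end{lemma}
\begin{proof}
As a right $A_s$-module, $U$ is a direct sum of at least $(\dim U)/t$ simple modules $zA_s$, where $z$ runs through a fixed finite set of nonzero idempotents. So $U\boxtimes A$ is the direct sum of the corresponding modules $zA$. Since $AzA=A$ by Lemma \ref{full}, $A$ is a summand of a finite power of $zA$. Thus $\rho(zA)>0$ for each of these finitely many $z$, and \eqref{super} finishes the proof.
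\end{proof}

\begin{theorem}\label{src}
Suppose that $A$ satisfies the strong rank condition and that $B$ is finitely generated over $A$. Then $k$ is pure.
\end{theorem}
\begin{proof}
It suffices to find a nonzero right $A$-linear map $\varphi:B\to A$. Indeed, $S^{-1}\varphi S$ is then left $A$-linear, and Proposition \ref{flat} applies with $Z=A$. Suppose that there is no such map. Then
\begin{equation}\label{nomaps}
\Hom_{\cH_A}(B,K)=0\quad\text{whenever $K\in\cH_A$ is projective as an $A$-module}.
\end{equation}

Take $W$ from Lemma \ref{socle}, and put $W_j=W^{\boxtimes j}$ and $E_j=W_j\boxtimes B$ for $j\geq0$. The object $E_j\in\cH_B$ is finitely generated, so it has finite length $\ell_j$ in $\cH_B$. It is a direct sum of $\ell_j$ nonzero summands of $B$. Therefore $E_j$ embeds in $B^{\ell_j}$, and $\dim\Hom_{\cH_A}(B,E_j)\geq\ell_j$.

We construct subobjects $K_j\subseteq E_j$ in $\cH_A$ which are projective as $A$-modules, starting from $K_0=0$. Given $K_j$, Equation \eqref{nomaps} shows that $\dim\Hom_{\cH_A}(B,E_j/K_j)\geq\ell_j$. By Lemma \ref{socle}, $A^{\ell_j}$ embeds in
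\[
W\boxtimes(E_j/K_j)=E_{j+1}/(W\boxtimes K_j).
\]
Let $K_{j+1}\subseteq E_{j+1}$ be its preimage. The exact sequence
\[
0\to W\boxtimes K_j\to K_{j+1}\to A^{\ell_j}\to0
\]
shows that $K_{j+1}$ is projective over $A$. By induction it also shows that every $\ell_j$ is positive, and that $\rho(E_{j+1})\geq\ell_j>0$.

Fix $j\geq1$. By construction, $K_j$ has a filtration with the $j$ factors
\[
F_i=(W_{j-1-i}\boxtimes A)^{\ell_i},\qquad0\leq i<j.
\]
For each such $i$ we have $E_j=W\boxtimes W_{j-1-i}\boxtimes E_i$. So $E_j$ embeds, as an $A$-module, in a direct sum of $\ell_i\dim W\dim W_{j-1-i}$ copies of $B$. With Lemma \ref{lower}, this gives
\[
\rho(E_j)\leq C\rho(F_i),\qquad\text{where }C=c^{-1}\rho(B)\dim W<\infty.
\]
Summing over $i$ and using \eqref{super}, we get
\[
j\,\rho(E_j)\leq C\rho(K_j)\leq C\rho(E_j).
\]
Since $0<\rho(E_j)<\infty$, it follows that $j\leq C$ for every $j$. This is a contradiction.
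\end{proof}

\section{Exact sequences of representation categories}\label{sec:exact}

\subsection{Normality}
In \cite{K}, the map $k$ is called \emph{Inv-normal} if $B\cdot\Inv_A(B)=A\cdot\Inv_A(B)$. We use the following condition instead.

\begin{definition}
The inclusion $k$ is \emph{Ind-normal} if $Q=B/BA_t^+$ is trivial as an $A$-module.
\end{definition}

For Hopf algebras this says that $A^+B\subseteq BA^+$, which by the antipode is equivalent to $A^+B=BA^+$. Part (b) below is an algebraic form of the criterion for normality in terms of an adjoint functor given in \cite{BN}.

\begin{proposition}\label{normal}
\leavevmode
\begin{enumerate}[(a)]
\item The map $k$ is Ind-normal if and only if there is a subspace $V\subseteq B$ with $B=AV$ and $A_t^+V\subseteq BA_t^+$.
\item If $k$ is Ind-normal, then $k^*$ is normal. The converse holds if $\dim Q<\infty$.
\item If $\dim B<\infty$, then $k$ is Ind-normal if and only if it is Inv-normal.
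\end{enumerate}
\end{proposition}
\begin{proof}
(a): The largest $V$ with $A_t^+V\subseteq BA_t^+$ is the preimage of $\Inv_A(Q)$. For this $V$, the equality $B=AV$ means that $Q=A\cdot\Inv_A(Q)$.

(b): Suppose that $k$ is Ind-normal, and let $M$ be any $B$-module. For $m\in\Inv_A(M)$, the module $Bm$ is a quotient of $Q$, so it is trivial over $A$. Hence $B\cdot\Inv_A(M)=A\cdot\Inv_A(M)$, and $k^*$ is normal. Conversely, suppose that $k^*$ is normal and $Q\in\Rep(B)$. The largest trivial $A$-submodule of $Q$ is $B$-stable and contains the class of $1$. So it equals $Q$.

(c): Taking $M=B$ above shows that Ind-normality implies Inv-normality. For the converse, $B$ is quasi-Frobenius \cite[Thm.~3.11]{BNS}, so $Q$ embeds in some $B^m$. By Inv-normality, the largest trivial $A$-submodule of $B^m$ is $B$-stable. It contains the image of the class of $1$, and hence it contains $Q$.
\end{proof}

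The condition in (a) is that of \cite[Thm.~4.1]{K}, where it is asked whether it is equivalent to Inv-normality. By (c) and Subsection \ref{ex-group}, the answer is yes in finite dimension and no in general.

\subsection{Kernel agrees with image}
The next statement is \cite[Thm.~4.10]{K} without its normality hypothesis. We give a direct proof.

\begin{proposition}\label{kernel}
The functor $\pi^*$ is an equivalence from $H$-modules to the $B$-modules which are trivial over $A$. In particular, $\Rep(H)\simeq\Ker k^*$. If $k$ is Ind-normal, then $Q\cong\pi^*(H)$.
\end{proposition}
\begin{proof}
Let $M$ be an $H$-module. Equations \eqref{id4}, \eqref{coker} and \eqref{pistar} give
\[
a\cdot(x\otimes m)=\epsilon_t(ax)\otimes m,\qquad \pi(b)m=(\epsilon\otimes\id)(b\cdot(1\otimes m))
\]
for $a\in A$ and $b\in B$. So $\pi^*(M)$ is trivial over $A$. By connectedness, the $A$-linear maps $\pi^*(M)\to\pi^*(M')$ are exactly the maps $\id\otimes f$. By the second formula and \eqref{pistar}, such a map is $B$-linear if and only if $f$ is $H$-linear. Thus $\pi^*$ is fully faithful.

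Now consider a $B$-module which is trivial over $A$. Write it as $R\otimes M$ with $A$ acting on $R$, and define $\phi:B\to\End_\bk(M)$ by $\phi(b)m=(\epsilon\otimes\id)(b\cdot(1\otimes m))$. Then $\phi(a)=\epsilon(a)\id$ for $a\in A$. The first identity in \eqref{id4} gives
\begin{equation}\label{phi}
b\cdot(x\otimes m)=bx\cdot(1\otimes m)=S(1^{(1)})\otimes\phi(1^{(2)}bx)m.
\end{equation}
It follows that $\phi(bc)=\phi(bS(1^{(1)}))\phi(1^{(2)}c)$. The other two identities in \eqref{id4} give $\phi(S(x)c)=\phi(xc)$ for $x\in R$, and $\phi(bz)=\phi(bS(z))$ for $z\in A_s$. Since $\Delta(1)\in A_s\otimes R$, we also obtain $\phi(bc)=\phi(b1^{(1)})\phi(S(1^{(2)})c)$. So $\phi$ satisfies \eqref{coker} and makes $M$ an $H$-module. By \eqref{phi}, the given $B$-module is $\pi^*(M)$.

Finally, if $k$ is Ind-normal, then $Q\cong\pi^*(M)$ for some $M$. Naturally in $M'$,
\[
\Hom_H(M,M')\cong\Hom_B(Q,\pi^*(M'))\cong\Hom_A(R,R\otimes M')\cong M'.
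\]
Hence $M\cong H$.
\end{proof}

\subsection{Dominance}
Consider the following condition on $k$.
\begin{enumerate}[(D)]
\item Every ideal of finite codimension in $A$ contains $A\cap I$ for some ideal $I$ of finite codimension in $B$.
\end{enumerate}

\begin{proposition}\label{dominance}
Suppose that $B$ is finitely generated over $A$. Then $k^*:\Rep(B)\to\Rep(A)$ is dominant if and only if \textup{(D)} holds. Both conditions hold if $k$ is pure.
\end{proposition}
\begin{proof}
Suppose that $k^*$ is dominant, and let $J\subseteq A$ be an ideal of finite codimension. Embed $A/J$ in some $X\in\Rep(B)$. Then $A\cap\Ann_B(X)\subseteq J$, so (D) holds.

Conversely, assume (D) and let $M\in\Rep(A)$. Choose $I$ with $A\cap I\subseteq\Ann_A(M)$. Then $M$ is a quotient of some $(A/(A\cap I))^m\subseteq(B/I)^m$. So $\Img k^*=\Rep(A)$, and $k^*$ is dominant by Theorem \ref{image}.

If $k$ is pure, then each $M\in\Rep(A)$ embeds in $LM\in\Rep(B)$.
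\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k:A\to B$ be an inclusion of weak Hopf algebras with bijective antipodes over any field. Assume that $A$ is connected, and let $\pi:B\to H$ be the cokernel of $k$. In \textup{(a)--(c)}, assume that $B$ is finitely generated over $A$.
\begin{enumerate}[(a)]
\item The sequence $\Rep(H)\to\Rep(B)\to\Img k^*$ is exact if and only if $k$ is Ind-normal.
\item The sequence
\[
\Rep(H)\xrightarrow{\ \pi^*\ }\Rep(B)\xrightarrow{\ k^*\ }\Rep(A)
\]
is exact if and only if $k$ is Ind-normal and \textup{(D)} holds.
\item Suppose that $A$ satisfies the strong rank condition, for instance that $A$ is noetherian, PI, or of finite Gelfand--Kirillov dimension. Then $k$ is pure, and the sequence in \textup{(b)} is exact if and only if $k$ is Ind-normal.
\item Suppose that some nonzero $A$-module is flat and injective. If $k$ is Ind-normal and $\dim H<\infty$, then $k$ is pure, $B$ is finitely generated over $A$, and the sequence in \textup{(b)} is exact.
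\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{kernel}, $\pi^*$ is always an equivalence onto $\Ker k^*$. If $B$ is finitely generated over $A$, then $\dim Q<\infty$. So, by Proposition \ref{normal}, $k^*$ is normal if and only if $k$ is Ind-normal. Now (a) follows from Theorem \ref{image}, and (b) follows from Proposition \ref{dominance}. Part (c) follows from (b), Theorem \ref{src} and Proposition \ref{dominance}.

In (d), Proposition \ref{kernel} gives $\dim Q=\dim R\dim H<\infty$. By Theorem \ref{flatinj}, $k$ is pure and $B$ is finitely generated over $A$. Proposition \ref{dominance} and (b) then apply.
\end{proof}

If finite generation is taken on the right, the proofs of (a) and (b) use bijectivity of the antipodes only through the rigidity of $\Rep(A)$ and $\Rep(B)$. So (b) contains every case in which the hypotheses and the conclusion of \cite[Thm.~4.14]{K} both hold.

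\section{Examples}\label{sec:examples}

\subsection{Inv-normality is not sufficient}\label{ex-group}
Let $A=\bk[\mathbb Z\times S_2]\subseteq B=\bk[\mathbb Z\times S_3]$. A nonzero element of $B$ fixed by $\mathbb Z$ would have infinite support. Hence $\Inv_A(B)=0$, and $k$ is Inv-normal. Also $B$ is free of rank $3$ over $A$, so all hypotheses of \cite[Thm.~4.14]{K} hold. However, $S_2$ acts nontrivially on $Q=\bk[S_3/S_2]$. By Proposition \ref{normal}(b), $k^*$ is not normal, so \eqref{seq} is not exact.

The gap lies in the proof of \cite[Thm.~4.6]{K}. That proof tests normality on finite-dimensional projective $B$-modules, and here the only such module is zero. The examples of \cite[\S5]{K} are not affected, because they are checked using the condition in Proposition \ref{normal}(a).

\subsection{Finite generation is needed}
In characteristic zero, let $A=U(\mathfrak b)\subseteq B=U(\mathfrak{sl}_2)$, where $\mathfrak b$ is the standard Borel subalgebra. The one-dimensional $A$-module of weight $-1$ is a quotient of the two-dimensional simple $B$-module. It does not embed in any finite-dimensional $B$-module, since highest weights are nonnegative. So Theorem \ref{image} fails without finite generation, even though $B$ is free over $A$.

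Here $k^*$ is normal, because a $\mathfrak b$-invariant vector in a finite-dimensional $B$-module is $\mathfrak{sl}_2$-invariant. But $Q$ is a Verma module, which is not trivial over $A$. Thus the converse in Proposition \ref{normal}(b) also needs its finiteness assumption.

\subsection{Fusion categories}
It is asked in \cite{K} which exact sequences of fusion categories have the form \eqref{seq}. Standard reconstruction, combined with Section \ref{sec:exact}, gives the answer.

\begin{proposition}
Let $\bk$ be algebraically closed. Every exact sequence $\cC\to\cD\xrightarrow{F}\cE$ of fusion categories is equivalent to the sequence \eqref{seq} of an Ind-normal inclusion of finite-dimensional connected weak Hopf algebras.
\end{proposition}
\begin{proof}
Let $R=\bk^r$, where $r$ is the number of simple objects of $\cE$. The action of $\cE$ on itself gives an exact faithful monoidal functor $\omega$ from $\cE$ to $R$-bimodules. Let $A$ and $B$ be the endomorphism algebras of the functors to vector spaces underlying $\omega$ and $\omega F$. By reconstruction (\cite{Ha}, \cite[\S7.23]{EGNO}), they are finite-dimensional weak Hopf algebras with $\Rep(A)\simeq\cE$ and $\Rep(B)\simeq\cD$. In particular, they are connected.

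Their structure maps are defined from $R$ and the monoidal structures of $\omega$ and $\omega F$. Hence $k(a)_X=a_{F(X)}$ defines a weak Hopf algebra homomorphism $k:A\to B$, and $k^*$ corresponds to $F$. The map $k$ is injective because $F$ is dominant. It is Ind-normal by Proposition \ref{normal}(b). Finally, $\cC\simeq\Ker k^*\simeq\Rep(H)$ by Proposition \ref{kernel}.
\end{proof}

\end{document}
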